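\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\CC{\mathcal{C}}
\def\KK{\mathcal{K}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rotating shallow water with large energy]{Global regularity of the rotating shallow water equations in 2D with large energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rotating shallow water equations on $\R^2$ with constant potential vorticity, a quasilinear system with Klein--Gordon dispersion, and show that global regularity does not require small energy. For every $M$, if the data has size at most $M$ in $H^N$, and its linear evolution has size at most $M$ in $L^2_tW^{r,\infty}$ and sufficiently small amplitude, then the solution is global and scatters.

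This regime is not perturbative: it contains wave packets with arbitrarily large envelopes. For these we also prove that the cubic Schr\"odinger approximation is valid for all time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The equations}
Consider a thin layer of inviscid fluid on a rotating plane. We take the mean depth as the unit of height, the inverse Coriolis parameter as the unit of time, and the deformation radius as the unit of length. The depth $1+h$ and the horizontal velocity $u$ then solve the {\bf rotating shallow water equations}
\begin{equation}\label{RSW}
\begin{aligned}
h_t+\nabla\cdot((1+h)u)&=0,\\
u_t+(u\cdot\nabla)u+u^\perp+\nabla h&=0,
\end{aligned}
\end{equation}
where $x\in\R^2$ and $u^\perp=(-u_2,u_1)$. Without the Coriolis term $u^\perp$ this is the compressible Euler system, whose small solutions form shocks. Rotation makes the waves dispersive, as the electric field does in a plasma.

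\subsection{Conservation laws}
The {\bf energy} $\frac12\int(1+h)|u|^2+h^2$ is conserved. The {\bf potential vorticity} $(1+\curl u)/(1+h)$ is transported by the flow. We assume throughout that it equals $1$ initially, so that
\begin{equation}\label{PV}
h=\curl u
\end{equation}
for all time. This is the analog of irrotationality in the Euler--Poisson system.

\subsection{Normalization}
Let $\Lambda=\sqrt{1-\Delta}$, with symbol $\Lambda(\xi)=\la\xi\ra$. Put $w=u_1+iu_2$, $\partial=\partial_1+i\partial_2$ and $\bar\partial=\partial_1-i\partial_2$. Under \eqref{PV} the system becomes
\[
w_t+iw+\partial h=-ihw-\tfrac12\partial|w|^2,\qquad h=\Im\bar\partial w.
\]
Define
\[
U=w-i(1+\Lambda)^{-1}\partial h,\qquad\text{so that}\qquad h=\Lambda^{-1}\Im\bar\partial U.
\]
This identifies pairs $(h,u)\in H^N$ satisfying \eqref{PV} with complex functions $U\in H^N$, and $\|U\|_{L^2}^2=\|h\|_{L^2}^2+\|u\|_{L^2}^2$. Since $\partial\bar\partial=1-\Lambda^2$, a direct computation gives
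\begin{equation}\label{Ut}
U_t+i\Lambda U=Q(U).
\end{equation}
Here $Q$ is quadratic in $(U,\bar U)$, with smooth symbols of polynomial growth.

\subsection{The main theorems}
It is known that small localized data give global solutions. The question we address is whether it is enough that the waves have small \emph{amplitude}, when their energy is large.

\begin{theorem}\label{Thm1}
There are integers $r$ and $N_0$ with the following property. For every $N\ge N_0$ and $M\ge1$ there is $\ep>0$ such that if
\begin{align}
\label{large}
\|U_0\|_{H^N}+\|e^{-it\Lambda}U_0\|_{L^2([0,\infty))W^{r,\infty}}&\le M,\\
\label{small}
\|e^{-it\Lambda}U_0\|_{L^\infty([0,\infty)\times\R^2)}&\le\ep,
\end{align}
then \eqref{Ut} has a unique solution $U\in C([0,\infty),H^N)$ with $U(0)=U_0$. It satisfies
\[
\|U\|_{L^\infty H^N}+\|U\|_{L^2W^{r,\infty}}\le C(M,N),
\]
and $e^{it\Lambda}U(t)$ converges in $H^{N-1}$ as $t\to\infty$.
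\end{theorem}

The basic examples are wave packets.

\begin{theorem}\label{Thm2}
Let $k\in\R^2$, let $A$ be any Schwartz function, and let $a$ be the global solution of
\begin{equation}\label{NLS}
ia_\tau+\tfrac12\nabla\cdot\big(\nabla^2\Lambda(k)\nabla a\big)=\gamma(k)|a|^2a,\qquad a(0)=A,\qquad\gamma(k)=\frac{3|k|^4}{4\la k\ra}.
\end{equation}
For small $\ep$, the solution $U^\ep$ of \eqref{Ut} with data $\ep A(\ep x)e^{ik\cdot x}$ is global, and
\[
\lim_{\ep\to0}\Big\|U^\ep-\ep\,a\big(\ep^2t,\ep(x-t\nabla\Lambda(k))\big)e^{i(k\cdot x-t\Lambda(k))}\Big\|_{L^3([0,\infty))L^6}=0.
\]
\end{theorem}

\begin{remark}
(i) The data in Theorem \ref{Thm2} has $L^2$ norm $\|A\|_{L^2}$, and the approximation has $L^3L^6$ norm $\|a\|_{L^3L^6}$. Both are independent of $\ep$ and can be arbitrarily large. For $k\ne0$ the nonlinearity has an effect of order one.

(ii) Theorem \ref{Thm1} assumes no wave packet structure, and its hypotheses are invariant under spatial translations. They are stable under perturbations that are small in the norms of \eqref{large}.

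(iii) The second bound in \eqref{large} does not follow from the first, because the endpoint Strichartz estimate fails in 2D (see \cite{MS} for the Schr\"odinger equation). We do not know how to remove it.

(iv) The proof uses three features of the system: the form \eqref{Ut} with smooth symbols, the energy estimate of Proposition \ref{energy}, and the sign $\gamma\ge0$. The symbols of the Euler--Poisson system contain Riesz transforms, so that system is not covered.
\end{remark}

\subsection{Previous work on long-term regularity}
Cheng--Xie \cite{CX} proved global regularity for \eqref{RSW}--\eqref{PV} with small localized data. Related results are due to Ozawa--Tsutaya--Tsutsumi \cite{OTT} for Klein--Gordon equations, and to Ionescu--Pausader \cite{IP} and Li--Wu \cite{LW} for the Euler--Poisson system.

Zheng \cite{Zh1} combined quartic energy estimates with $L^2_tL^\infty_x$ Strichartz estimates to treat the periodic Euler--Poisson system. The method needs no spatial weights. It gives almost global solutions for small Sobolev data for gravity waves \cite{Zh2}; see Hou--Yin \cite{HY} for Klein--Gordon equations. Ifrim--Tataru \cite{IT2} conjectured that small nonlocalized data give global solutions for cubic quasilinear flows in 2D, and proved this for Schr\"odinger flows. Ifrim--Pineau--Tataru \cite{IPT} recently proved it for gravity waves.

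All these results are perturbative, and the sign of the nonlinearity plays no role in them. A defocusing condition does appear in the 1D conjecture of \cite{IT1}, and Theorem \ref{Thm1} can be viewed as a 2D counterpart at large energy. To our knowledge it is the first result for \eqref{RSW} in which the solution is global without being a perturbation of a linear wave.

\subsubsection{Modulation approximation}
The Schr\"odinger approximation has been justified for many equations, including semilinear ones \cite{KSM}, a quasilinear Klein--Gordon equation \cite{Du}, and water waves \cite{TW,To}. These results hold for times $O(\ep^{-2})$. For the semilinear cubic Klein--Gordon equation, Killip--Stovall--Visan \cite{KSV} made the approximation global in time. They combined it with Dodson's theorem \cite{Do} to prove large data scattering, and we use their theorem in an essential way.

\subsection{Main ideas of the proof}
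The framework is that of \cite{Zh1}. There are no quadratic time resonances, so Shatah's normal form \cite{Sh} makes the equation cubic, and the $H^N$ norm grows at most like $\exp(C\|U\|^2_{L^2W^{r,\infty}})$. It remains to bound this Strichartz norm. In \cite{Zh1} this costs a logarithm and needs small data. We use three ingredients to avoid both.

\begin{itemize}
\item {\bf An endpoint estimate without the logarithm.} The Duhamel integral of a cubic term lies in $L^2L^\infty$, although a general linear wave does not. The reason is that waves of different frequencies move apart.

\item {\bf Decoupling in frequency.} When the amplitude is small, only waves of almost equal frequency interact appreciably. Thus the equation splits into nearly independent equations, one for each small square in frequency space.

\item {\bf The defocusing sign.} The effective coefficient near frequency $k$ is $\gamma(k)\ge0$. After multiplication by a constant, each piece almost solves the defocusing cubic Klein--Gordon equation. This gives a bound that is independent of the bootstrap constant, which takes the place of smallness.
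\end{itemize}

\subsection{Organization}
Section \ref{Local} states the bootstrap proposition and deduces Theorem \ref{Thm1} from it. Section \ref{LinEst} contains the linear and multilinear estimates, and section \ref{EneEst} the energy estimates. In section \ref{NF} we perform the normal form and compute $\gamma$. In section \ref{StrEst} we close the bootstrap, and in section \ref{Packet} we prove Theorem \ref{Thm2}.

\section{Local wellposedness and the bootstrap proposition}\label{Local}

\subsection{Local wellposedness}
The system can be written in the symmetric hyperbolic form \eqref{sym} below. By \cite{Ka}, for $N\ge3$ and $\inf(1+h_0)>0$ it has a unique local solution in $C_tH^N$, depending continuously on the data. The solution continues as long as its $H^N$ norm is bounded and $1+h$ stays away from $0$. Implicit constants may depend on $N$ from now on.

\subsection{The bootstrap proposition}
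Space-time norms are taken on $[0,T]\times\R^2$ unless stated otherwise.

\begin{proposition}\label{bootstrap}
Fix $N\ge N_0$. There is $\delta_0>0$, and for each $M\ge1$ there are $K$ and $\ep>0$, such that the following holds. Assume \eqref{large}, \eqref{small} and
\begin{equation}\label{boot}
\|U\|_{L^2W^{r,\infty}}\le K,\qquad\|U\|_{L^\infty W^{r,\infty}}\le\delta_0.
\end{equation}
Then \eqref{boot} holds with $K/2$ and $\delta_0/2$, and $\|U\|_{L^\infty H^N}\le C(M)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Interpolation between \eqref{large} and \eqref{small} shows that \eqref{boot} holds for small $T$. By Proposition \ref{bootstrap} and continuity, the solution is global and satisfies the stated bounds.

Let $W=U+B(U)$ be the normal form variable of \eqref{Wt}. By Lemma \ref{conseq} (i), $(\partial_t+i\Lambda)W\in L^1([0,\infty))L^2$, so $e^{it\Lambda}W(t)$ converges in $L^2$. The function $\|U(t)\|_{L^\infty}$ is Lipschitz and square integrable, so it tends to $0$. Hence $B(U(t))\to0$ in $L^2$ by \eqref{tame}. Interpolation with the $H^N$ bound finishes the proof.
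\end{proof}

\section{Linear dispersive and multilinear estimates}\label{LinEst}

\subsection{Linear dispersive estimates}
We write
\[
\D G(t)=\int_0^te^{-i(t-\tau)\Lambda}G(\tau)\,d\tau,\qquad P_\Omega=1_\Omega(D).
\]
The projections onto squares with sides parallel to the axes are uniformly bounded on $L^6$.

At frequencies $\lesssim\lambda$, $\lambda\ge1$, the kernel of $e^{-it\Lambda}$ is $O(\lambda^2\la t\ra^{-1})$; see \cite{KSV}. This gives the standard estimates
\begin{gather}
\label{decay}
\|e^{-it\Lambda}f\|_{W^{j,\infty}}\lesssim\la t\ra^{-1}\|f\|_{W^{j+3,1}},\qquad
\|e^{-it\Lambda}f\|_{L^6}\lesssim\la t\ra^{-2/3}\|f\|_{W^{2,6/5}},\\
\label{Str}
\|e^{-it\Lambda}f\|_{L^aW^{j,b}}\lesssim\|f\|_{H^{j+1}},\qquad 1/a+1/b=1/2,\quad a\ge5/2.
\end{gather}
We call such pairs $(a,b)$ admissible. Define
\[
\|W\|_{X^j}=\|W(0)\|_{H^j}+\|(\partial_t+i\Lambda)W\|_{L^1H^j}.
\]
By Duhamel's formula, $W$ is a superposition of linear waves truncated in time, with total $H^j$ norm $\|W\|_{X^j}$. So Lebesgue norm estimates for linear waves, or for their products, carry over to $X^j$. For disjoint sets $\Omega$, Minkowski's inequality gives
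\begin{equation}\label{orth}
\sum_\Omega\|P_\Omega W\|_{X^j}^2\lesssim\|W\|_{X^j}^2.
\end{equation}

\subsection{Multilinear operators}
Let $f^+=f$ and $f^-=\bar f$. A \emph{tame operator} is a finite sum of multilinear Fourier multipliers acting on $(f_1^{\iota_1},\dots,f_n^{\iota_n})$, whose symbols are smooth with derivatives of polynomial growth. We let $\xi_j$ denote the frequency of $f_j$ before conjugation, so the output frequency is $\sum\iota_j\xi_j$. Only finitely many tame operators occur below. We fix an absolute integer $d\ge4$ for which the next lemma holds for all of them.

\begin{lemma}\label{tamelem}
Let $\mathcal T$ be tame.

(i) Suppose each $\hat f_j$ is supported in a ball of radius $\sigma\lesssim1$ inside $B(0,\lambda)$, $\lambda\ge1$. Then $\mathcal T(f_1,\dots,f_n)$ is a superposition of products of translates of the $f_j^{\iota_j}$, with total weight $\lesssim\lambda^d$. If the symbol vanishes at the centers of the balls, the weight is $\lesssim\lambda^d\sigma$.

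(ii) If $1/p=\sum1/p_j$ with $p,p_j\in[1,\infty]$, then
\begin{equation}\label{tame}
\|\mathcal T(f_1,\dots,f_n)\|_{W^{l,p}}\lesssim\sum_i\|f_i\|_{W^{l+d,p_i}}\prod_{j\ne i}\|f_j\|_{L^{p_j}}.
\end{equation}
The exponents $p_j$ may be chosen differently for each $i$.
\end{lemma}
\begin{proof}
For (i), cut off the symbol smoothly to the product of the balls and write it as a Fourier integral. For (ii), use a smooth partition of frequency space into unit squares and apply (i). The piece of $f$ near $j\in\Z^2$ has $L^p$ norm $\lesssim\la j\ra^{-l}\|f\|_{W^{l,p}}$. We charge all powers of $\lambda$, including the number of lower pieces, to the factor of highest frequency.
\end{proof}

\subsection{A bilinear estimate}
Apart from the dependence on $\lambda$, the next lemma is a case of Tao's bilinear restriction theorem \cite{Ta}, which reaches every exponent above $5/3$. We need polynomial dependence on $\lambda$, so we give a direct proof for the exponent $7/4$.

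\begin{lemma}\label{bilinear}
Let $\lambda\ge10$, $0<\sigma\le1$ and $|\xi_0|\le\lambda$. Suppose $\hat f_1$ and $\hat f_2$ are supported in $B(\xi_0,\lambda\sigma)$, and their supports are at distance at least $\sigma$. Then
\[
\|e^{-it\Lambda}f_1\cdot e^{-it\Lambda}f_2\|_{L^{7/4}(\R\times\R^2)}\lesssim\lambda^C\sigma^{-2/7}\|f_1\|_{L^2}\|f_2\|_{L^2}.
\]
\end{lemma}
\begin{proof}
After parabolic rescaling and a change of frame, we may take $\sigma=1$ and replace $\Lambda$ by
\[
\omega(\eta)=\sigma^{-2}\big[\Lambda(\xi_0+\sigma\eta)-\Lambda(\xi_0)-\sigma\nabla\Lambda(\xi_0)\cdot\eta\big].
\]
On $B(0,2\lambda)$ we have $\lambda^{-3}\lesssim\nabla^2\omega\lesssim1$, and the higher derivatives are bounded. At the cost of $\lambda^C$, we may assume that each $\hat f_j$ is supported in a disc of radius $c\lambda^{-20}$, with $c$ small. Let $\psi$ be a smooth cutoff to the second disc, let $v=e^{-it\omega(D)}f_1$, and normalize $\|f_1\|_{L^2}=1$. By duality it suffices to prove
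\begin{equation}\label{dual}
\Big\|\int e^{it\omega(D)}\psi(D)(Fv)(t)\,dt\Big\|_{L^2}^2\lesssim\lambda^C\|F\|_{L^{7/3}}^2.
\end{equation}

Expand the square and decompose the time difference dyadically. The left-hand side becomes $\sum_{L\ge1}T_L(F,F)$, where
\[
T_L(F,F')=C\int k_L\,\widetilde{Fv}\;\overline{\widetilde{F'v}}\,d\tau d\zeta,\qquad
k_L(\tau,\zeta)=\psi(\zeta)^2\int\chi_L(t)e^{it(\omega(\zeta)-\tau)}dt.
\]
The tilde is the space-time Fourier transform, with signs such that $\tilde v$ is carried by $\tau=\omega(\zeta)$. For $L\ge2$ we have $\chi_L=\chi(\cdot/L)$, with $\chi$ supported in $1/2\le|t|\le2$.

Since $|k_L|\lesssim L$ and $\|v\|_{L^4}\lesssim\lambda^C$, we have $|T_L|\lesssim\lambda^CL\|F\|_{L^4}\|F'\|_{L^4}$. We claim that
\begin{equation}\label{gain}
|T_L(F,F')|\lesssim\lambda^CL^{-1/2}\|F\|_{L^2}\|F'\|_{L^2}.
\end{equation}
Interpolation then gives the factor $L^{-1/14}$ on $L^{7/3}$, which proves \eqref{dual}.

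For $L=1$, \eqref{gain} follows from $\|v\|_{L^\infty}\lesssim1$. For $L\ge2$, let $\Xi(\eta)=(\omega(\eta),\eta)$. Expand both convolutions and substitute $(\tau,\zeta)=b+\Xi(\eta)+\Xi(\eta')$. This gives
\[
T_L=C\int_{\R^3}\iint k_L\big(b+\Xi(\eta)+\Xi(\eta')\big)A_b(\eta)A_b'(\eta')\,d\eta d\eta'db,
\]
where
\[
A_b(\eta)=\hat f_1(\eta)\overline{\tilde F'(b+\Xi(\eta))},\qquad
A_b'(\eta')=\tilde F(b+\Xi(\eta'))\overline{\hat f_1(\eta')}.
\]
We have $\int\|A_b\|_{L^2}^2db=C\|F'\|_{L^2}^2$, and likewise for $A_b'$. So it suffices to bound the inner integral by $\lambda^CL^{-1/2}\|A_b\|_{L^2}\|A'_b\|_{L^2}$.

Write $b=(b_0,b')$, $\zeta=b'+\eta+\eta'$ and $\mathcal G=\omega(\zeta)-\omega(\eta)-\omega(\eta')-b_0$. If $\chi^*$ is a bump function with integral $1$, the inner integral equals
\[
L\int e^{iL(\alpha+\beta)\mathcal G}\chi(\alpha+\beta)\chi^*(\beta)\psi(\zeta)^2A_b(\eta)A'_b(\eta')\,d\eta d\alpha\,d\eta'd\beta.
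\]
We view this as an oscillatory integral operator between the variables $(\eta,\alpha)$ and $(\eta',\beta)$ in $\R^3$. Its mixed Hessian has determinant
\[
\pm(\alpha+\beta)\,\nabla^2\omega(\zeta)(p^\perp,p'^\perp),\qquad
p=\nabla\omega(\zeta)-\nabla\omega(\eta),\quad p'=\nabla\omega(\zeta)-\nabla\omega(\eta').
\]
Convexity gives $|p|\gtrsim\lambda^{-3}$, while $|p-p'|\lesssim c\lambda^{-20}$. So the determinant is $\gtrsim\lambda^{-9}$ in absolute value. H\"ormander's theorem \cite{Ho} bounds the operator norm by $\lambda^CL^{-3/2}$. The constant is polynomial in $\lambda$ because the proof consists of a partition of unity at a scale $\lambda^{-C}$ and finitely many integrations by parts. This shows \eqref{gain}.
\end{proof}

\subsection{The endpoint estimate for cubic terms}
Let $\nu=32/17$. For a dyadic square $q$ of side $\sigma$, put
\[
b(f,q)=\sigma^{1-2/\nu}\|\hat f\|_{L^\nu(q)}.
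\]
We recall an estimate from the theory of refined Strichartz inequalities \cite{MVV,BV}.

\begin{lemma}\label{Xp}
$\sum_qb(f,q)^3\lesssim\|f\|_{L^2}^3$, where the sum is over all dyadic squares.
\end{lemma}
\begin{proof}
Let $\|\hat f\|_{L^2}=1$, and on each $q$ split $\hat f$ at the height $1/\sigma$. The large parts contribute at most
\[
\Big(\int|\hat f|^\nu\sum_{\sigma>1/|\hat f|}\sigma^{\nu-2}\Big)^{3/\nu}\lesssim1.
\]
By H\"older's inequality, the small parts contribute at most $\int|\hat f|^3\sum_{\sigma\le1/|\hat f|}\sigma\lesssim1$.
\end{proof}

\begin{proposition}\label{endpoint}
Given $r$ and a trilinear tame operator $\mathcal T$, there is $s_1\ge r$ such that, uniformly in $T$,
\[
\|\D\mathcal T(W_1,W_2,W_3)\|_{L^2W^{r,\infty}}\lesssim\prod_{j=1}^3\|W_j\|_{X^{s_1}}.
\]
\end{proposition}
\begin{proof}
We use a Whitney decomposition as in \cite{TVV}. Call two squares adjacent if their closures meet. Up to a null set, $(\R^2)^3$ is the disjoint union of the products $q_1\times q_2\times q_3$ of dyadic squares of a common side $\sigma\le1$ such that
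\begin{itemize}
\item the three squares are not pairwise adjacent, and
\item either $\sigma=1$, or their parents are pairwise adjacent.
\end{itemize}
Fix such a product and a sign pattern. Let $\lambda$ be a large constant times the largest $\la\xi\ra$ on the three squares. We may assume that $q_1$ and $q_2$ are not adjacent. Let $v_j=e^{-it\Lambda}P_{q_j}f_j$ and $b_j=b(f_j,q_j)$.

Interpolate Lemma \ref{bilinear} with $\|v_1v_2\|_{L^\infty}\lesssim\|\hat f_1\|_{L^1}\|\hat f_2\|_{L^1}$, giving the latter the weight $1/16$. With $p=28/15$ we get
\[
\|v_1v_2\|_{L^p_{t,x}}\lesssim\lambda^C\sigma^{2-4/p}b_1b_2.
\]
Since $p<\nu$, the Hausdorff--Young inequality gives $\|v_3\|_{L^\infty L^{p'}}\lesssim\sigma^{2/p-1}b_3$. Both bounds are invariant under separate translations of the $v_j$. So Lemma \ref{tamelem} (i) gives
\begin{equation}\label{LpL1}
\|\mathcal T(v_1,v_2,v_3)\|_{L^pL^1}\lesssim\lambda^C\sigma^{1-2/p}b_1b_2b_3.
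\end{equation}

The output frequency lies in a ball of radius $O(\sigma)$. On such a ball, $e^{-it\Lambda}$ maps $L^1$ to $W^{r,\infty}$ with norm $\lesssim\lambda^C\min(\sigma^2,|t|^{-1})$. Let $1/\rho=3/2-1/p$. Since $p<2$, we have $\rho>1$, and this function of $t$ has $L^\rho$ norm $\lesssim\lambda^C\sigma^{2/p-1}$. By Young's inequality and \eqref{LpL1}, the product of squares contributes $\lesssim\lambda^Cb_1b_2b_3$. Truncating the waves in time does not affect \eqref{LpL1}.

For $\sigma<1$, each square belongs to $O(1)$ products and $\la\xi\ra\approx\lambda$ on all three squares. These terms sum by H\"older's inequality and Lemma \ref{Xp}, applied to $\Lambda^Cf_j$. The terms with $\sigma=1$ sum absolutely if $s_1$ is large. Superposition finishes the proof.
\end{proof}

\section{Quartic energy estimates}\label{EneEst}
This section follows the strategy of \cite[section 4]{Zh1}. We include the proof because only the amplitude of the solution is small here.

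\begin{proposition}\label{energy}
There is an absolute integer $r\ge d$, and for every $N\ge r+3$ there is $\delta_0>0$, such that if $\|U\|_{L^\infty W^{r,\infty}}\le\delta_0$ then
\[
\|U\|_{L^\infty H^N}\lesssim\|U_0\|_{H^N}\exp\big(C\|U\|^2_{L^2W^{r,\infty}}\big).
\]
\end{proposition}

By continuous dependence we may assume that the solution is smooth.

\subsection{Symmetrization}
Let $c=2(\sqrt{1+h}-1)$ and $Y=(c,u)$. Then \eqref{RSW} becomes
\begin{equation}\label{sym}
Y_t+\mathcal LY=-\mathcal N(Y,Y).
\end{equation}
Here $\mathcal L_0Y=(\nabla\cdot u,\nabla c)$, $\mathcal LY=\mathcal L_0Y+(0,u^\perp)$, and
\[
\mathcal N(Y,Y')=u\cdot\nabla Y'+\tfrac c2\mathcal L_0Y'.
\]
For $y=(c,u)\in\C^3$, the symbol of $\mathcal N$ is
\[
n(y,\xi)=i(u\cdot\xi)+\tfrac c2\mathcal L_0(\xi).
\]
It is a symmetric matrix, and it is linear in $\xi$. For small amplitudes we have $\|Y\|_{H^N}\approx\|U\|_{H^N}$ and $\|Y\|_{W^{r-1,\infty}}\lesssim\|U\|_{W^{r,\infty}}$.

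The matrix $\mathcal L(\xi)$ is skew-Hermitian, with eigenvalues $0$ and $\pm i\Lambda(\xi)$. Its spectral projections $\Pi_0$ and $\Pi_\pm$ are polynomials in $\mathcal L/\Lambda$, hence symbols of order $0$. The kernel of $\mathcal L$ consists of the pairs $(\phi,\nabla^\perp\phi)$. Since $\curl u=c+c^2/4$,
\begin{equation}\label{Pi0}
\Pi_0Y=(1,\nabla^\perp)\Lambda^{-2}(c-\curl u)=-\tfrac14(1,\nabla^\perp)\Lambda^{-2}(c^2).
\end{equation}
Thus $\Pi_0Y$ is quadratic in $Y$.

\subsection{Symbol classes}
For $l=3,4$, we consider symbols $\mathfrak m$ on $\{\xi_1+\dots+\xi_l=0\}$ with values in $l$-linear forms on $\C^3$. We write $\mathfrak m[Y_1,\dots,Y_l]$ for the associated integral. Let $\mu_1\ge\mu_2\ge\mu_3$ be the three largest $\la\xi_j\ra$. We say $\mathfrak m\in S_l$ if
\[
|\partial^\alpha\mathfrak m|\lesssim_\alpha\mu_1^{2N}\mu_3^{C_\alpha},
\]
with exponents $C_\alpha$ independent of $N$. For such symbols, and a large $r$ independent of $N$,
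\begin{equation}\label{form}
|\mathfrak m[Y,\dots,Y]|\lesssim\|Y\|_{H^N}^2\|Y\|_{W^{r-1,\infty}}^{l-2}.
\end{equation}
To see this, decompose all frequencies into unit squares as in Lemma \ref{tamelem}. Put the two highest pieces in $L^2$ and the others in $L^\infty$. Once the lower squares are fixed, the two highest ones determine each other up to $O(1)$ choices, so they sum by Cauchy--Schwarz. The lower squares then sum absolutely.

A trilinear symbol has \emph{order $j$} if, in the region $\la\xi_3\ra\ll\la\xi_1\ra$ and as a function of $(\xi,\zeta)=(\xi_1,\xi_3)$, it satisfies
\[
|\partial_\xi^\beta\partial_\zeta^\alpha\mathfrak m|\lesssim\la\xi\ra^{j-|\beta|}\la\zeta\ra^{C_{\alpha,\beta}},
\]
again with exponents independent of $N$.

\subsection{Defining the quartic energy}
We have
\[
\frac d{dt}\|\Lambda^NY\|_{L^2}^2=-2\int\Lambda^{2N}Y\cdot\mathcal N(Y,Y)=\mathfrak m[Y,Y,Y],
\]
where we take $\mathfrak m$ symmetric. Then $\mathfrak m\in S_3$ and $\mathfrak m$ has order $2N$. Indeed, the only terms of order $2N+1$ occur when the undifferentiated factor of $\mathcal N$ has the low frequency $\zeta$. With $\xi'=-\xi-\zeta$, they add up to a multiple of
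\[
\la\xi'\ra^{2N}n(y,\xi)+\la\xi\ra^{2N}n(y,\xi')^T.
\]
This has order $2N$ because $n$ is symmetric and linear in $\xi$.

For $\iota\in\{\pm\}^3$ let $\Phi_\iota=\sum\iota_j\Lambda(\xi_j)$. From $\la\xi+\eta\ra\le\la\xi\ra+|\eta|$ we get $\la\xi\ra+\la\eta\ra-\la\xi+\eta\ra\ge1/(2\la\eta\ra)$. Hence
\begin{equation}\label{nonres}
|\Phi_\iota|\gtrsim1/\mu_3.
\end{equation}
All derivatives of $\Phi_\iota$ are bounded. In the region $\la\xi_3\ra\ll\la\xi_1\ra$, the symbol $1/\Phi_\iota$ has order $0$ if $\iota_1=-\iota_2$, and order $-1$ if $\iota_1=\iota_2$. Define
\[
\mathfrak m^\iota=(i\Phi_\iota)^{-1}\mathfrak m(\Pi_{\iota_1}\cdot,\Pi_{\iota_2}\cdot,\Pi_{\iota_3}\cdot),\qquad
\tilde{\mathfrak m}=\sum_\iota\mathfrak m^\iota.
\]
Then $\tilde{\mathfrak m}$ is symmetric and belongs to $S_3$. Each $\mathfrak m^\iota$ has order $2N$, and it has order $2N-1$ if $\iota_1=\iota_2$. Let
\[
\mathcal E=\|\Lambda^NY\|_{L^2}^2+\Re\,\tilde{\mathfrak m}[Y,Y,Y].
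\]
By \eqref{form}, $\mathcal E\approx\|U\|_{H^N}^2$ if $\delta_0$ is small. With $Y^*=Y-\Pi_0Y$, \eqref{sym} gives
\begin{equation}\label{dE}
\frac{d\mathcal E}{dt}=\Re\Big(\mathfrak m[Y,Y,Y]-\mathfrak m[Y^*,Y^*,Y^*]-3\tilde{\mathfrak m}[\mathcal N(Y,Y),Y,Y]\Big).
\end{equation}

\subsection{Bounding the quartic terms}
\begin{proof}[Proof of Proposition \ref{energy}]
By \eqref{form} and Gronwall's inequality, it suffices to show that \eqref{dE} is a quartic form with a symbol in $S_4$.

If we substitute $(\xi_1+\xi_2,\xi_3,\xi_4)$ in a symbol of $S_3$, we obtain a symbol of $S_4$. This is because the smallest of these three frequencies is at most a constant times the third largest of the four. In view of \eqref{Pi0}, this handles the difference of the first two terms in \eqref{dE}.

The last term has the symbol
\[
\tilde{\mathfrak m}(\xi_1+\xi_2,\xi_3,\xi_4)\big(n(y_1,\xi_2)y_2,y_3,y_4\big).
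\]
It is in $S_4$ where $\la\xi_2\ra\lesssim\mu_3$. It is also in $S_4$ where $\xi_1$ and $\xi_2$ are the two largest frequencies, since then all arguments of $\tilde{\mathfrak m}$ are $O(\mu_3)$. By symmetry, there remains the region
\[
\la\xi_1\ra+\la\xi_4\ra\ll\la\xi_2\ra\approx\la\xi_3\ra.
\]
We localize to it with a smooth cutoff symmetric in $\xi_2$ and $\xi_3$, and we symmetrize in the indices $2$ and $3$.

Let $\xi'=-\xi_2-\xi_4=\xi_3+\xi_1$. Shifting a high frequency by $\xi_1$ gains one order, by the mean value theorem. So modulo $S_4$, the symmetrized symbol is a multiple of
\[
\sum_\iota\mathfrak m^\iota(\xi_2,\xi',\xi_4)\Big[\big(n(y_1,\xi_2)y_2,y_3,y_4\big)+\big(y_2,n(y_1,\xi')y_3,y_4\big)\Big].
\]
Write $y_1=(c,u)$. Since $\mathcal L-\mathcal L_0$ is a constant matrix,
\[
\Pi_\pm(\xi)\,n(y_1,\xi)=i\big(u\cdot\xi\pm\tfrac c2\Lambda(\xi)\big)\Pi_\pm(\xi)
\]
up to a symbol of order $0$. Thus, modulo $S_4$, the term with index $\iota$ is $\mathfrak m^\iota(y_2,y_3,y_4)$ times
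\[
i\Big(u\cdot(\xi_2+\xi')+\tfrac c2\big(\iota_1\Lambda(\xi_2)+\iota_2\Lambda(\xi')\big)\Big).
\]
If $\iota_1=-\iota_2$, this factor has order $0$. If $\iota_1=\iota_2$, it has order $1$, while $\mathfrak m^\iota$ has order $2N-1$. In both cases the product is in $S_4$.
\end{proof}

\section{The normal form}\label{NF}

\subsection{The cubic equation}
Let $\mathfrak q_{\iota_1\iota_2}$ be the symbols of $Q$. Let $B$ be the quadratic operator with symbols
\[
\frac{i\,\mathfrak q_{\iota_1\iota_2}(\xi_1,\xi_2)}{\Lambda(\iota_1\xi_1+\iota_2\xi_2)-\iota_1\Lambda(\xi_1)-\iota_2\Lambda(\xi_2)}.
\]
It is tame by \eqref{nonres}. Then
\begin{equation}\label{Wt}
W=U+B(U)\qquad\text{solves}\qquad W_t+i\Lambda W=\CC(U),
\end{equation}
where $\CC$ is cubic and tame. Let $\CC^{res}$ be the part of $\CC$ that acts on $(U,U,\bar U)$, and let $\mathfrak c(\xi_1,\xi_2,\xi_3)$ be its symbol.

\begin{lemma}\label{sign}
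We have $\mathfrak c(k,k,k)=-i\gamma(k)$, with $\gamma$ as in \eqref{NLS}.
\end{lemma}
\begin{proof}
We compute the frequency of a periodic traveling wave to third order, in two ways. By continuity we may assume $k\ne0$. Rotations only multiply $U$ by a phase, so we carry out the computation for $k=(\kappa,0)$.

Let $u$ depend on $\theta=\kappa x_1-\omega t$, and put $p=u_2'$, so that $h=\kappa p$. The equations for $u$ become
\[
u_1=\frac{\omega p}{1+\kappa p},\qquad\Big(-\omega u_1+\tfrac12\kappa u_1^2+\kappa^2p\Big)'=u_2.
\]
Up to terms of fourth order in $p$, this is equivalent to
\[
\Big((\omega^2-\kappa^2)p-\tfrac32\omega^2\kappa p^2+2\omega^2\kappa^2p^3\Big)''+p=0.
\]
Put $p=b\cos\theta+p_2b^2\cos2\theta+p_3b^3\cos3\theta$. To leading order $\omega=\Lambda(k)$. The second harmonic gives $p_2=\omega^2\kappa$, and the third determines $p_3$. The first harmonic gives
\[
\omega^2-\kappa^2-1=\tfrac32\omega^2\kappa(p_2-\kappa)b^2=\tfrac32\omega^2\kappa^4b^2
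\]
to leading order. So $\omega=\Lambda(k)+\frac34\Lambda(k)\kappa^4b^2$ yields a solution modulo $O(b^4)$.

For this solution, $U=u_1+i\Lambda u_2=\Lambda(k)be^{i\theta}+O(b^2)$. The algebraic identity \eqref{Wt} applies to trigonometric polynomials, since all symbols are smooth. Its $e^{i\theta}$ coefficient reads
\[
i(\Lambda(k)-\omega)\Lambda(k)b=\mathfrak c(k,k,k)\Lambda(k)^3b^3+O(b^4).
\]
Hence $\mathfrak c(k,k,k)=-3i\kappa^4/(4\Lambda(k))$.
\end{proof}

\subsection{Consequences of the bootstrap assumption}
Take $r$ from Proposition \ref{energy}, and take $s_1$ from Proposition \ref{endpoint} applied to $\CC$. Put
\[
s=s_1+d,\qquad s'=s+d+2,\qquad m=s+3d+5,\qquad N_0=10m.
\]
In this subsection and in section \ref{StrEst} we assume \eqref{large}, \eqref{small} and \eqref{boot}, with $K$ not yet chosen. Constants $C_K$ depend on $M$ and $K$, whereas constants $C(M)$ do not depend on $K$. We write $o(1)$ for a quantity that tends to $0$ as $\ep\to0$ with all other parameters fixed, uniformly in $T$ and in the solution.

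\begin{lemma}\label{conseq}
If $\delta_0$ is small, the following hold.

(i) $\|U\|_{L^\infty H^N}+\|W\|_{X^m}+\|U\|_{L^aW^{m+d,b}}\le C_K$ for admissible $(a,b)$.

(ii) $U=o(1)$ in $L^6L^6$, $L^\infty W^{m+d,\infty}$ and $L^6W^{m+d,4}$.

(iii) $B(U)=o(1)$ in $L^\infty H^m$, $L^2W^{m,\infty}$, $L^3W^{m,6}$, $L^6L^6$, $L^6W^{m,4}$ and $L^3W^{m,2}$.

(iv) $\CC(U)-\CC(W)=o(1)$ in $L^1H^{m-d}$ and $L^{3/2}W^{m-d,1}$.
\end{lemma}
\begin{proof}
(i) The first bound is Proposition \ref{energy}. The second follows from
\[
\|\CC(U)\|_{H^m}\lesssim\|U\|_{L^\infty}^2\|U\|_{H^N}.
\]
The third is an interpolation between $L^2L^\infty$ and $L^\infty H^N$, since $m+d<N/5$.

(ii) Let $\alpha(t)=\|U(t)\|_{L^6}$, $g(t)=\|U(t)\|_{W^{d+2,3}}^2$ and $f(t)=\|e^{-it\Lambda}W(0)\|_{L^6}$. By (i), $\|g\|_{L^3}\le C_K$.

We have $\|B(U_0)\|_{H^m}\lesssim M\ep$. The linear evolution of $U_0$ is $O(M)$ in $L^4L^4\cap L^\infty L^2$ and at most $\ep$ in $L^\infty L^\infty$. So $f=o(1)$ in $L^6_t\cap L^\infty_t$.

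By \eqref{tame}, $\|B(U)\|_{L^6}\lesssim\delta_0\alpha$ and $\|\CC(U)\|_{W^{2,6/5}}\lesssim g\alpha$. Hence \eqref{decay} gives
\[
\alpha(t)\lesssim f(t)+\int_0^t\la t-\tau\ra^{-2/3}g(\tau)\alpha(\tau)\,d\tau.
\]
The Hardy--Littlewood--Sobolev inequality turns this into
\[
\|\alpha\|_{L^6(0,t)}\lesssim\|f\|_{L^6}+\|g\alpha\|_{L^2(0,t)}.
\]
Divide $[0,T]$ into $C_K$ intervals on which $g$ is small in $L^3$. Iterating gives $\|\alpha\|_{L^6}\le C_K\|f\|_{L^6}=o(1)$. Since $\la t\ra^{-2/3}\in L^2$, we also get $\|\alpha\|_{L^\infty}=o(1)$. The other two bounds follow by interpolation with (i).

(iii) Apply \eqref{tame}, taking one factor in a norm of (ii). For $L^3W^{m,2}$ take both factors in $L^6W^{m+d,4}$.

(iv) The difference is a sum of trilinear terms with one factor $B(U)$ and two factors $U$ or $W$. For the first bound, put all three in $L^3W^{m,6}$. For the second, put $B(U)$ in $L^3W^{m,2}$ and the other two in $L^6W^{m,4}$.
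\end{proof}

\section{Strichartz estimates for large energy}\label{StrEst}

\subsection{The model equation}
Let $\KK(v)=-i\Lambda^{-1}(\Re v)^3$. The equation $v_t+i\Lambda v=\KK(v)$ is the defocusing Klein--Gordon equation
\[
\phi_{tt}-\Delta\phi+\phi+\phi^3=0,\qquad v=\phi+i\Lambda^{-1}\phi_t.
\]
We use the following theorem of Killip--Stovall--Visan \cite{KSV}; the Schr\"odinger result on which it rests is \cite{Do}. \emph{Every real solution on $\R\times\R^2$ with data in $H^1\times L^2$ is global, and $\|\phi\|_{L^4(\R\times\R^2)}$ is bounded by a function of its energy.}

\begin{lemma}\label{model}
For every $E$ there are $\delta(E)>0$ and $C(E)$ with the following property. Suppose $v\in L^3L^6$ satisfies
\[
v=e^{-it\Lambda}v_0+\D\KK(v)+\rho,\qquad\|v_0\|_{H^1}\le E,\quad\|\rho\|_{L^3L^6}\le\delta(E).
\]
Then $\|v\|_{L^3L^6}\le C(E)\big(\|v_0\|_{H^1}+\|\rho\|_{L^3L^6}\big)$.
\end{lemma}
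\begin{proof}
Let $v_*$ be the exact solution with data $v_0$, and let $\phi=\Re v_*$. We have
\[
\|\phi\|_{L^3L^6}^3\le\|\phi\|_{L^4L^4}^{4/3}\|\phi\|_{L^{5/2}L^{10}}^{5/3}.
\]
On each interval where $\phi$ is small in $L^4L^4$, conservation of energy, \eqref{Str} and a continuity argument bound $v_*$ in $L^{5/2}L^{10}$ and $L^3L^6$. So $\|v_*\|_{L^3L^6}\le C(E)$.

The difference $z=v-v_*$ satisfies
\begin{equation}\label{stab}
\|z\|_{L^3([0,t])L^6}\lesssim\|\rho\|_{L^3L^6}+\int_0^t\big(\|v_*\|_{L^6}^2+\|z\|_{L^6}^2\big)\|z\|_{L^6}\,d\tau.
\end{equation}
Dividing $[0,T]$ into $C(E)$ intervals on which $v_*$ is small in $L^3L^6$, we get $\|z\|_{L^3L^6}\le C(E)\|\rho\|_{L^3L^6}$ if $\delta(E)$ is small. Thus $\|v\|_{L^3L^6}\le C(E)$. The same subdivision, applied to $v$ in its own equation, gives the linear bound.
\end{proof}

\subsection{Negligible interactions}
Let
\[
\|G\|_*=\|\D G\|_{L^3W^{s,6}}\lesssim\|G\|_{L^1H^{s+1}}.
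\]
By \eqref{tame} and \eqref{Str}, our trilinear tame operators satisfy
\begin{equation}\label{cubicX}
\|\mathcal T(W_1,W_2,W_3)\|_{L^1H^{s+1}}\lesssim\prod_j\|W_j\|_{X^{s'}}.
\end{equation}

\begin{lemma}\label{negligible}
Let $\mathcal T$ be a trilinear tame operator with one sign pattern $\iota$. Let $\Omega_1,\Omega_2,\Omega_3\subset B(0,2R)$ be fixed squares of side at most $1$, and let $W_j=P_{\Omega_j}W$.

(i) If two of the squares are at positive distance, then $\mathcal T(W_1,W_2,W_3)=o(1)$ in $L^1H^{s+1}$.

(ii) There is $\sigma_0(R)>0$ such that if $\sum\iota_j\ne1$ and the squares lie in a ball of radius $\sigma_0(R)$, then $\|\mathcal T(W_1,W_2,W_3)\|_*=o(1)$. The same holds for smooth frequency cutoffs to such a ball.
\end{lemma}
\begin{proof}
By Lemma \ref{conseq} and Bernstein's inequality, each $W_j$ is $o(1)$ in $L^6L^6$ and in $L^\infty L^\infty$.

(i) Say $\Omega_1$ and $\Omega_2$ are separated. The product $W_1W_2$ is bounded in $L^{7/4}L^{7/4}$ by Lemma \ref{bilinear}, and it is $o(1)$ in $L^3L^3$. So it is $o(1)$ in $L^2L^2$. It is also bounded in $L^{5/4}L^5$ by \eqref{Str}, hence it is $o(1)$ in $L^{3/2}L^3$. These bounds are uniform under translations of the factors. We conclude using $W_3\in L^3L^6$ and Lemma \ref{tamelem} (i).

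(ii) Let $l=\sum\iota_j\in\{3,-1,-3\}$. At $\xi_1=\xi_2=\xi_3=k$, the phase $\Lambda(\sum\iota_j\xi_j)-\sum\iota_j\Lambda(\xi_j)$ equals $\Lambda(lk)-l\Lambda(k)\ne0$. So it is bounded away from $0$ near the product of the squares if $\sigma_0$ is small.

Integrate by parts in time in $\D\mathcal T$. We obtain cubic boundary terms at times $t$ and $0$, and terms in which one $W_j$ is replaced by $P_{\Omega_j}\CC(U)$. In each term we put two factors $W_j$ in $L^\infty L^\infty$. The remaining factor is bounded in $L^3L^6$, $L^2$ and $L^1L^2$ respectively. All terms are therefore $o(1)$.
\end{proof}

\subsection{Decoupling in frequency}
The point of the next proposition is that $C(M)$ does not depend on $K$.

\begin{proposition}\label{decouple}
Let $0<\eta<1$. If $\ep$ is small in terms of $M$, $K$ and $\eta$, there are a finite family $\mathcal Q$ of disjoint squares of side at most $\eta$, and functions $G_q=P_qG_q$ for $q\in\mathcal Q$, such that
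\begin{equation}\label{dec1}
\Big\|W-e^{-it\Lambda}W(0)-\sum_{q\in\mathcal Q}\D G_q\Big\|_{L^3W^{s,6}}\le\eta.
\end{equation}
Moreover, for every subfamily $\mathcal Q'\subset\mathcal Q$,
\begin{equation}\label{dec2}
\sum_{q\in\mathcal Q'}\|G_q\|_{L^1H^{s+1}}\le C(M)\sum_{q\in\mathcal Q'}\|P_qW(0)\|_{H^{s'}}^3+\eta.
\end{equation}
\end{proposition}
\begin{proof}
We choose parameters in the following order: $\eta_1\ll\eta$, then $\eta_2\ll\eta_1$, then $R$ large, then $\sigma\le\min(\eta,\sigma_0(R))$ small and $J$ large, and finally $\ep$.

{\bf Step 1:} Choice of a grid. For $0\le j<J$, consider the grid of squares of side $\sigma$ with vertices in $(j\sigma/J)(1,1)+\sigma\Z^2$. Let $\ell=\sigma/(3J)$, and let $\Gamma_j$ be the $\ell$-neighborhood of the lines of this grid. Each point lies in at most two of the $\Gamma_j$. So there is $j$ with
\[
\|P_{\Gamma_j}W\|_{X^{s'}}\le C_KJ^{-1/2}.
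\]
Let $\mathcal Q$ consist of the squares of this grid that meet $B(0,R)$, and let $k_q$ be the center of $q$. Put
\[
W_q=P_qW,\qquad Z_q=P_{q\setminus\Gamma_j}W,\qquad Z=\sum_{q\in\mathcal Q}Z_q,\qquad G_q=P_q\,\CC^{res}(Z_q).
\]
Since $\|W\|_{X^{s'+1}}\le C_K$, we have
\begin{equation}\label{W-Z}
\|W-Z\|_{X^{s'}}\le C_K(R^{-1}+J^{-1/2}).
\end{equation}

{\bf Step 2:} Proof of \eqref{dec1}. Cut each square $q\setminus\Gamma_j$ into congruent subsquares of side at most $\ell/10$, and expand $\CC(Z)$ accordingly. By Lemma \ref{negligible} (i), triples of subsquares that are not pairwise adjacent contribute $o(1)$.

Pairwise adjacent subsquares lie in the same $q$, and their frequencies satisfy $\xi_1+\xi_2-\xi_3\in q$. For these triples, the sign patterns other than that of $\CC^{res}$ contribute $o(1)$ by Lemma \ref{negligible} (ii). Hence
\begin{equation}\label{split}
\Big\|\CC(Z)-\sum_qG_q\Big\|_*=o(1),\qquad\|\CC^{res}(Z_q)-G_q\|_*=o(1).
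\end{equation}
By Lemma \ref{conseq} (iv), \eqref{cubicX} and \eqref{W-Z}, the left-hand side of \eqref{dec1} is at most
\[
C_K(R^{-1}+J^{-1/2})+o(1)\le\eta_2.
\]

{\bf Step 3:} Comparison with the model equation. The part $\KK^{res}$ of $\KK$ acting on $(v,v,\bar v)$ has symbol $-3i/(8\Lambda(k))$ at $(k,k,k)$. Let $\kappa_q=\sqrt2\,|k_q|^2$. By Lemma \ref{sign}, the symbol of $\CC^{res}-\kappa_q^2\KK^{res}$ vanishes at $(k_q,k_q,k_q)$. This is the step that needs $\gamma\ge0$.

By Lemma \ref{tamelem} (i), Lemma \ref{negligible} (ii) and \eqref{cubicX} respectively,
\begin{align*}
\|\CC^{res}(Z_q)-\kappa_q^2\KK^{res}(Z_q)\|_*&\le C_KR^C\sigma,\\
\|\KK^{res}(Z_q)-\KK(Z_q)\|_*&=o(1),\\
\|\KK(Z_q)-\KK(W_q)\|_*&\le C_KJ^{-1/2}.
\end{align*}
Apply $P_q$ to the estimate of Step 2, and combine it with these bounds and \eqref{split}. With our choice of parameters we obtain
\[
W_q=e^{-it\Lambda}W_q(0)+\kappa_q^2\,\D\KK(W_q)+\rho_q,\qquad\|\rho_q\|_{L^3L^6}\lesssim\la k_q\ra^{-s}\eta_2.
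\]

Thus $v=\kappa_qW_q$ satisfies the equation of Lemma \ref{model}. Its data is $O(M)$ in $H^1$, and its error $\kappa_q\rho_q$ is $O(\eta_2)$. For small $\eta_2$ we conclude that
\begin{equation}\label{piece}
\|W_q\|_{L^3L^6}\le C(M)\big(\|W_q(0)\|_{H^1}+\la k_q\ra^{-s}\eta_2\big).
\end{equation}
If $\kappa_q=0$, this follows directly from \eqref{Str}.

{\bf Step 4:} Proof of \eqref{dec2}. Call $q$ light if $\|W_q\|_{X^{s'}}\le\eta_1$, and heavy otherwise. By \eqref{cubicX} and \eqref{orth}, the light squares contribute at most
\[
C\eta_1\sum_q\|W_q\|_{X^{s'}}^2\le C_K\eta_1\le\eta/2.
\]
By \eqref{orth} there are at most $C_K\eta_1^{-2}$ heavy squares. For each of them, Lemma \ref{tamelem} (i), the bound $\|Z_q\|_{L^3L^6}\lesssim\|W_q\|_{L^3L^6}$ and \eqref{piece} give
\[
\|G_q\|_{L^1H^{s+1}}\lesssim\la k_q\ra^{s+d+1}\|W_q\|_{L^3L^6}^3\le C(M)\big(\|W_q(0)\|_{H^{s'}}^3+\eta_2^3\big).
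\]
It remains to choose $\eta_2$ so that $C(M)C_K\eta_1^{-2}\eta_2^3\le\eta/2$.
\end{proof}

\subsection{Closing the bootstrap}
\begin{proof}[Proof of Proposition \ref{bootstrap}]
We have $\|W(0)\|_{H^m}\le M+o(1)$. Proposition \ref{decouple} with $\eta=1/2$, together with \eqref{Str}, gives
\[
\|W\|_{L^3W^{s,6}}\le C(M).
\]
Since $s=s_1+d$, Lemma \ref{conseq} (iv) and \eqref{tame} then give
\[
\|W\|_{X^{s_1}}\lesssim M+\|W\|_{L^3W^{s,6}}^3+o(1)\le C(M).
\]
Now write
\[
U=e^{-it\Lambda}U_0+e^{-it\Lambda}B(U_0)+\D\CC(W)+\D\big(\CC(U)-\CC(W)\big)-B(U),
\]
and estimate the five terms in $L^2W^{r,\infty}$.
\begin{itemize}
\item The first is at most $M$, by \eqref{large}.
\item The second is $O(M^2)$, by \eqref{decay} and $\|B(U_0)\|_{W^{r+3,1}}\lesssim M^2$.
\item The third is at most $C(M)$, by Proposition \ref{endpoint}.
\item The fourth is $o(1)$, by \eqref{decay}, Lemma \ref{conseq} (iv) and Young's inequality with $\la t\ra^{-1}\in L^{6/5}$.
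\item The fifth is $o(1)$, by Lemma \ref{conseq} (iii).
\end{itemize}
Therefore $\|U\|_{L^2W^{r,\infty}}\le K_0(M)$ for small $\ep$, where $K_0$ does not depend on $K$. We choose $K=2K_0(M)$, and then $\ep$. The amplitude bound improves by Lemma \ref{conseq} (ii), and the $H^N$ bound follows from Proposition \ref{energy}.
\end{proof}

\section{Wave packets}\label{Packet}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $U_0=\ep A(\ep x)e^{ik\cdot x}$. It is bounded in $H^N$. We have $\|\la\xi\ra^r\hat U_0\|_{L^1}\lesssim\ep$ and $\|U_0\|_{W^{r+3,1}}\lesssim1/\ep$, so \eqref{decay} gives
\[
\|e^{-it\Lambda}U_0\|_{W^{r,\infty}}\lesssim\ep\la\ep^2t\ra^{-1}.
\]
Thus Theorem \ref{Thm1} applies for small $\ep$, with $M$ independent of $\ep$. The estimates above hold uniformly in $T$. By Lemma \ref{conseq} (iii) it suffices to prove the theorem with $W$ in place of $U^\ep$.

{\bf Step 1:} The equation for $W$. Let $\varphi$ be a smooth cutoff equal to $1$ on $B(0,1/2)$ and supported in $B(0,1)$. Put $S_\varrho=\varphi((D-k)/\varrho)$.

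For fixed $\varrho$, the part of $W(0)$ with frequencies outside $B(k,\varrho/4)$ is $o(1)$ in $H^m$. Apply Proposition \ref{decouple} with $\eta<\varrho/8$, and let $\mathcal Q'$ consist of the squares not contained in $B(k,\varrho/2)$. Since $\eta$ is arbitrary, we obtain
\[
\|(1-S_\varrho)W\|_{L^3W^{s,6}}=o(1).
\]
Hence $\CC(U)=\CC(S_\varrho W)+o(1)$ in $L^1H^1$.

Let $\varrho$ be small. By Lemma \ref{negligible} (ii), we may replace $\CC$ by $\CC^{res}$ in the Duhamel integral. By Lemma \ref{tamelem} (i) and Lemma \ref{sign},
\[
\CC^{res}(S_\varrho W)=-i\gamma(k)\,S_1\big(|S_\varrho W|^2S_\varrho W\big)+O(\varrho)\quad\text{in }L^1H^1.
\]
We replace $S_\varrho W$ by $W$ at a cost of $o(1)$. Letting $\ep\to0$ and then $\varrho\to0$, we find
\begin{equation}\label{limit}
W=e^{-it\Lambda}S_1U_0-i\gamma(k)\,\D S_1(|W|^2W)+o(1)\quad\text{in }L^3L^6.
\end{equation}

{\bf Step 2:} The equation for the approximation. Let $V$ be the approximation in the statement of the theorem. After a linear change of variables, \eqref{NLS} is the defocusing cubic equation, or the linear one if $k=0$. So $a\in L^3L^6$ by \cite{Do} and Strichartz estimates, and $|a|^2a\in L^1L^2$.

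The map $a\mapsto V$ preserves the $L^3L^6$ norm. It conjugates $e^{-it\Lambda}S_1$ to
\[
\mathcal S_\ep(\tau)=e^{-i\tau\omega_\ep(D)}\varphi(\ep D),\qquad
\omega_\ep(\eta)=\ep^{-2}\big[\Lambda(k+\ep\eta)-\Lambda(k)-\ep\nabla\Lambda(k)\cdot\eta\big].
\]
As $\ep\to0$, $\omega_\ep\to\omega_0=\frac12\eta\cdot\nabla^2\Lambda(k)\eta$ locally uniformly. By \eqref{Str}, the operators $\mathcal S_\ep:L^2\to L^3L^6$ are uniformly bounded.

If $\hat f\in C_c^\infty$, then \eqref{decay} gives $\|\mathcal S_\ep(\tau)f\|_{L^6}\lesssim_f\la\tau\ra^{-2/3}$ uniformly in $\ep$. So $\mathcal S_\ep f\to e^{-i\tau\omega_0(D)}f$ in $L^3L^6$ by dominated convergence. By density this holds for every $f\in L^2$. By Minkowski's inequality and dominated convergence, the corresponding Duhamel integrals of $|a|^2a$ converge too. Hence $V$ also satisfies \eqref{limit}.

{\bf Step 3:} Stability. The operator $\D S_1$ maps $L^1L^2$ to $L^3L^6$. So $z=W-V$ satisfies \eqref{stab} with $v_*=V$ and $\|\rho\|_{L^3L^6}=o(1)$. Since $\|V\|_{L^3L^6}=\|a\|_{L^3L^6}$ does not depend on $\ep$, we conclude that $\|W-V\|_{L^3L^6}=o(1)$.
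\end{proof}

\end{document}
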